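# A short proof of Klimeš's confluence theorem for unfolded saddle-nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimeš proved that the system $(x^2-\epsilon)y'=My+f(x,\epsilon,y)$, with $M$ invertible, has a unique bounded solution on certain spiralling domains attached to $x=\pm\sqrt\epsilon$, and that this solution converges to a pair of Borel sums as $\epsilon\to0$. His proof builds an unfolded Borel–Laplace calculus. We prove the whole theorem, on the same domains, from one contraction in the supremum norm and one weighted estimate on a line. The proof also gives Lipschitz continuity and the convergence rate $O(\epsilon)$.

## 1. Introduction

Consider

$$(x^2-\epsilon)\frac{dy}{dx}=My+f(x,\epsilon,y),\qquad y\in\mathbb C^m, \tag{1}$$

where $M$ is invertible and $f$ is an analytic germ at the origin with $D_yf(0,0,0)=0$ and $f(x,\epsilon,0)=O(x^2-\epsilon)$.

**Known results.** For $\epsilon=0$, the Borel summability of the formal solution is classical; see Braaksma [B] and Ramis–Sibuya [RS]. Glutsyuk [G] obtained the Borel sums as limits of local analytic solutions when $\sqrt\epsilon\to0$ in non-resonant directions. All small $\epsilon$ were covered by Rousseau–Teyssier [RT] for $m=1$. The equations that arise in normalizing linear systems were treated by Parise [Pa], Lambert–Rousseau [LR] and Hurtubise–Lambert–Rousseau [HLR].

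The general result is the main theorem of Klimeš [K, Theorem 9], and to my knowledge his is the only proof in this generality. It develops unfolded Borel and Laplace transformations and solves a convolution equation with Dirac masses on a family of strips, using a pair of norms. The Poincaré case needs a second pair of norms and a residue expansion. Klimeš also interprets the solution for $\epsilon\ne0$ through the Hadamard–Perron theorem, but notes that this does not give the domains on which it is bounded.

**What is new.** We give a direct proof of the whole theorem.

- Existence and holomorphy on the full domains follow from a contraction on bounded holomorphic functions. The same contraction settles the Poincaré case.
- Uniqueness, the bound $O(x^2-\epsilon)$, uniform continuity and the limit $\epsilon\to0$ are four instances of one inequality, Lemma 2.
- Borel summability at $\epsilon=0$ is deduced from the same basic estimate. No summability theorem is assumed.

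Beyond elementary complex analysis, we use only the contraction principle, Gronwall's inequality, and two basic facts about the Laplace transform: Watson's lemma and injectivity. The unfolded transformations of [K], and its separate results on summation in two variables, are neither used nor reproved.

**Borrowed ideas.** The integral operator below is that of Lyapunov and Perron [Pe]. Exponential weights are standard in centre manifold theory [V]. Following real trajectories of rotated vector fields is an idea of Douady and Sentenac, used in [RT], [HLR] and [K]; in [HLR] it is combined with Levinson's theorem. Step 5 is a version of the Cauchy–Heine argument behind the Ramis–Sibuya theorem.

## 2. The theorem

### The domains

These are the domains of [K, Definition 7]. Write $s=\sqrt\epsilon$.

Let $(\beta_1,\beta_2)$ be an interval of angles $\alpha$ for which the line $e^{i\alpha}\mathbb R$ contains no eigenvalue of $M$. Its length is at most $\pi$. Let $\Omega^\pm$ be the component of $\mathbb C\setminus\bigcup_{\lambda\in\operatorname{Spec}M}\lambda\mathbb R_{\ge0}$ containing $\pm e^{i\alpha}$. Such a pair $\{\Omega^+,\Omega^-\}$ is called a pair of *opposite components*.

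Fix any $0<\eta<(\beta_2-\beta_1)/4$. For $\Lambda,\rho>0$ with $2\Lambda\rho<\pi\sin\eta$, put

$$S^*=\{0<|s|<\rho,\ \ \beta_1-\pi+2\eta<\arg s<\beta_2-2\eta\},\qquad S=S^*\cup\{0\},$$

$$I=I(0)=(\beta_1+\eta,\ \beta_2-\eta),\qquad I(s)=I\cap(\arg s+\eta,\ \arg s+\pi-\eta).$$

Introduce the time $t$ by

$$x(t,s)=s\coth st,\qquad x(t,0)=1/t.$$

Then $\dot x=s^2-x^2$, so (1) becomes

$$LY=f\big(x(t,s),s^2,Y\big),\qquad L=-\frac d{dt}-M. \tag{2}$$

For $s\ne0$, the function $x(\cdot,s)$ has period $p=-\pi i/s$ and is injective modulo $p$. For $\alpha\in I(s)$ define

$$T^+_\alpha(s)=\{t:\ \Re(e^{i\alpha}t)>\Lambda,\ \ \Re(e^{i\alpha}(p-t))>\Lambda\},\qquad T^+_\alpha(0)=\{t:\ \Re(e^{i\alpha}t)>\Lambda\}.$$

Put $T_\alpha^-(s)=-T_\alpha^+(s)$ and $T^\pm(s)=\bigcup_{\alpha\in I(s)}T^\pm_\alpha(s)$. For $s\neq0$ we have $T_\alpha^-(s)=T_\alpha^+(s)-p$. Also $\Re(e^{i\alpha}p)\ge\pi\sin\eta/|s|>2\Lambda$, so all the strips $T_\alpha^+(s)$ contain $p/2$.

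For $s\ne0$, the spiralling domain $X(s)$ is $T^+(s)$, viewed as a Riemann surface over the $x$-plane, with the points $x=\pm s$ adjoined. The domain $X(0)$ consists of the two sectors $X^\pm(0)=1/T^\pm(0)$, joined only at $x=0$. Put
$$X=\{(x,s):s\in S,\ x\in X(s)\}.$$
If $s\to0$ with $\arg s=\beta$, then $I(s)$ stays fixed and $T_\alpha^\pm(s)$ increases to $T_\alpha^\pm(0)$. The radial limits of $X(s)$ are thus $X_\beta^\pm(0)=\bigcup_{\alpha\in I(s)}1/T^\pm_\alpha(0)$.

The *sheet* $X_\alpha\subset X$ consists of the points with $\alpha\in I(s)$ that come from $T^\pm_\alpha(s)$ or have $x=\pm s$. The sheets cover $X$, and each projects injectively to $\mathbb C^2$. Distance on $X$ is the infimum of the Euclidean lengths of finite chains whose consecutive points share a sheet. In the interior of $X$ this is at most the usual path distance.

### Statement

For $\epsilon=0$, equation (1) has exactly one formal solution $\hat y_0=\sum_{k\ge1}y_kx^k$, because the coefficient of $x^k$ expresses $My_k$ through $y_1,\dots,y_{k-1}$. Suppose that $\phi(\xi)=\sum y_k\xi^{k-1}/(k-1)!$ converges and continues analytically along $e^{i\theta}\mathbb R_{\ge0}$ with at most exponential growth. The *Borel sum* of $\hat y_0$ in the direction $\theta$ is then $\int_0^{\infty e^{i\theta}}\phi(\xi)e^{-\xi/x}d\xi$, continued analytically.

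**Theorem.** *For every sufficiently small $r>0$ there is a constant $C$ such that the following hold whenever $\rho+2/\Lambda\le r$ and $2\Lambda\rho<\pi\sin\eta$.*

**(a)** *For each $s\in S$, equation (1) with $\epsilon=s^2$ has exactly one holomorphic solution $y(\cdot,s)$ on $X(s)\setminus\{\pm s\}$ with $|y|\le r$. It is holomorphic in $(x,s)$ in the interior of $X$.*

**(b)** *We have $|y(x,s)|\le C|x^2-s^2|$. Put $y(\pm s,s)=0$. Then on every sheet*
$$|y(x_1,s_1)-y(x_2,s_2)|\le C\big(|x_1-x_2|+|s_1^2-s_2^2|\big).$$
*In particular $y$ is uniformly continuous on $X$. As $s\to0$ with $\arg s=\beta$, we have $y(x,s)=y(x,0)+O(s^2)$ uniformly on compact subsets of $X^\pm_\beta(0)$.*

**(c)** *On $X^\pm(0)$, the function $y(\cdot,0)$ is the Borel sum of $\hat y_0$ in the directions of $\Omega^\pm$.*

**(d)** *The pair $\{\Omega^+,\Omega^-\}$ determines $y$ and $X$ up to the reflection $(x,s)\mapsto(x,-s)$ and analytic continuation.*

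**(e)** *Suppose that the spectrum is of Poincaré type and $\Omega^+=\Omega^-$ is the component of opening $>\pi$. After the reflection if necessary, $y(\cdot,s)$ extends, for $s\in S^*$, to a single-valued holomorphic function on the disc*
$$D(s)=\{|x+s|<e^{-2\Lambda|s|}\,|x-s|\}.$$
*So it is analytic at $-s$ and can ramify only at $s$.*

Parts (a)–(d) give part (i) of [K, Theorem 9], and (e) gives part (ii). Since $f$ is a germ, "bounded" in that theorem must refer to a small neighbourhood of $y=0$: the equation $(x^2-\epsilon)y'=y+y^2$ has both solutions $0$ and $-1$. Section 5 gives a form of uniqueness that does not mention $r$.

## 3. The basic estimate

Each $T_\alpha^\pm(s)$ is a union of lines of direction $\omega_\alpha=ie^{-i\alpha}$. For an eigenvalue $\lambda$, the number $\Re(\omega_\alpha\lambda)=|\lambda|\sin(\alpha-\arg\lambda)$ does not vanish on the compact interval $\bar I$. Let $P_\pm$ be the spectral projection of $M$ for the eigenvalues with $\pm\Re(\omega_\alpha\lambda)<0$. These projections are independent of $\alpha$, their sum is the identity, and there are $A,\kappa>0$ with

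$$\|e^{\pm\tau\omega_\alpha M}P_\pm\|\le Ae^{-2\kappa\tau}\qquad(\tau\ge0,\ \alpha\in I). \tag{3}$$

Put $K=2A/\kappa$ and $B=\{|x|\le r,\ |\epsilon|\le r^2,\ |y|\le r\}$. Take $r\le\kappa/2$ so small that $f$ is holomorphic near $B$ and

$$\|D_yf\|\le\frac1{2K},\qquad |f|\le\frac rK\qquad\text{on }B. \tag{4}$$

This is possible because $D_yf(0,0,0)=0$ and $f(x,\epsilon,0)=O(r^2)$ on $B$.

Define, integrating along rays,

$$(G_\alpha h)(t)=\sum_\pm\int_0^{\pm\infty\,\omega_\alpha}e^{zM}P_\pm\,h(t+z)\,dz .$$

The $z$-derivative of $e^{zM}P_\pm v(t+z)$ is $-e^{zM}P_\pm(Lv)(t+z)$. Hence

$$G_\alpha Lv=v \tag{5}$$

whenever $v$ is $C^1$ and both $v$ and $Lv$ are bounded on the rays of integration.

**Lemma 1.** *Let $v$ be $C^1$ on a line $t+\omega_\alpha\mathbb R$, $\alpha\in I$, with $v$ and $Lv$ bounded. If*
$$|Lv(z)|\le\frac{|v(z)|}{2K}+b\,e^{\kappa|z-t|}$$
*on this line, then $|v(t)|\le2Kb$.*

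*Proof.* Let $N=\sup_z e^{-\kappa|z-t|}|v(z)|<\infty$. Then $|Lv(z)|\le(\frac N{2K}+b)e^{\kappa|z-t|}$. By (5) and (3),
$$N\le\Big(\frac N{2K}+b\Big)\cdot2\int_0^\infty Ae^{-2\kappa\tau}e^{\kappa\tau}d\tau=\frac N2+Kb.\qquad\square$$

An *$\alpha$-orbit* is a solution $(x,\epsilon,y):\omega_\alpha\mathbb R\to B$ of
$$\dot x=\epsilon-x^2,\qquad\dot\epsilon=0,\qquad Ly=f(x,\epsilon,y).$$

**Lemma 2.** *There is a constant $C$, independent of $\alpha\in I$, such that any two $\alpha$-orbits satisfy*
$$|y_1(0)-y_2(0)|\le C\big(|x_1(0)-x_2(0)|+|\epsilon_1-\epsilon_2|\big).$$

*Proof.* Put $\delta=\kappa|x_1-x_2|+|\epsilon_1-\epsilon_2|$. Since $|x_1+x_2|\le2r\le\kappa$, we have $|\dot x_1-\dot x_2|\le\delta$. Gronwall's inequality gives $\delta(z)\le\delta(0)e^{\kappa|z|}$. By (4), the difference $v=y_1-y_2$ satisfies $|Lv|\le|v|/(2K)+c\,\delta$, where $c$ depends only on $\kappa$ and the derivatives of $f$ on $B$. Lemma 1 gives $|v(0)|\le2Kc\,\delta(0)$. $\square$

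## 4. Proof of the theorem

### Step 1. Existence and holomorphy

Let $U$ be one of the three domains
$$\{(t,s):s\in S^*,\ t\in T^+(s)\}\subset\mathbb C^2,\qquad T^+(0),\qquad T^-(0),$$
with $s=0$ in the last two. By definition, $U$ is a union of open sets $U_\alpha$, given by $\alpha\in I(s)$ and $t\in T_\alpha^\pm(s)$. We use three properties.

**(U1)** *On $U$ we have $|x|\le r$ and $|s|\le r$.*

This is clear for $s=0$. For $s\ne0$, use $x^2-s^2=s^2/\sinh^2st$ and
$$|\sinh w|^2=\sinh^2\Re w+\sin^2\Im w\ge\tfrac14\operatorname{dist}(w,\pi i\mathbb Z)^2.$$
They give
$$|x(t,s)|\le|s|+2/\operatorname{dist}(t,p\mathbb Z). \tag{6}$$
On each strip this distance exceeds $\Lambda$.

**(U2)** *The rays of integration of $G_\alpha$ starting in $U_\alpha$ stay in $U_\alpha$.*

Indeed, they are parallel to the boundary of the strip or half-plane.

**(U3)** *The set of $\alpha$ for which $U_\alpha$ contains a given point is an interval.*

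Let $\alpha_1<\alpha<\alpha_2$ lie in $I$. As $I$ is shorter than $\pi$, we have $e^{i\alpha}=\mu_1e^{i\alpha_1}+\mu_2e^{i\alpha_2}$ with $\mu_j>0$ and $\mu_1+\mu_2\ge1$. So an inequality $\Re(e^{i\alpha}w)>\Lambda$ that holds for $\alpha_1$ and $\alpha_2$ also holds for $\alpha$.

Now let $h$ be bounded and holomorphic on $U$. By (U2) and (3), $G_\alpha h$ is holomorphic on $U_\alpha$ and bounded by $K\sup|h|$. Cauchy's estimate bounds $\dot h$ near the rays, so differentiation under the integral and (5) give $LG_\alpha h=G_\alpha Lh=h$.

At a point of $U_{\alpha_1}\cap U_{\alpha_2}$, properties (U2) and (U3) let us turn the rays from one position to the other inside $U$. By (3), the integrand decays exponentially and uniformly during this rotation. Cauchy's theorem therefore gives $G_{\alpha_1}h=G_{\alpha_2}h$. Thus the $G_\alpha$ define a single operator $G$ on bounded holomorphic functions on $U$, with $\|G\|\le K$ and $LGh=h$.

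By (U1) and (4), the map
$$Y\longmapsto G\,f\big(x(t,s),s^2,Y\big)$$
sends the ball $\{\sup|Y|\le r\}$ into itself with Lipschitz constant $1/2$. Its fixed point solves (2). Read in the coordinate $x$, it is the solution required in (a).

### Step 2. Uniqueness and part (b)

Any solution of (2) bounded by $r$, restricted to a line $t+\omega_\alpha\mathbb R\subset T_\alpha^\pm(s)$, gives an $\alpha$-orbit. So does every constant $(x,x^2,0)$ with $|x|\le r$, because $f(x,x^2,0)=0$. Apply Lemma 2 three times.

- Comparing two solutions at the same point gives the uniqueness in (a).
- Comparing the orbit through $(x,s^2,y(x,s))$ with the constant $(x,x^2,0)$ gives $|y(x,s)|\le C|x^2-s^2|$.
- Comparing the orbits through two points of $X_\alpha$ gives the Lipschitz bound. At the singular points we use the constant orbits $(\pm s,s^2,0)$.

Summing along chains shows that $y$ is Lipschitz, hence uniformly continuous, on $X$.

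Finally, let $s\to0$ radially and $\alpha\in I(s)$. The strips $T_\alpha^\pm(s)$ increase to $T_\alpha^\pm(0)$. The inverse $t=s^{-1}\operatorname{artanh}(s/x)$ of $x(\cdot,s)$ tends to $1/x$ locally uniformly on $x\neq0$. So if $x$ ranges over a compact subset of the disc $1/T_\alpha^\pm(0)$ and $s$ is small, both $(x,s)$ and $(x,0)$ lie on $X_\alpha$. Hence $|y(x,s)-y(x,0)|\le C|s|^2$. Finitely many such compact sets cover any compact subset of $X_\beta^\pm(0)$. This proves (b).

### Step 3. Part (d)

The pair $\{\Omega^+,\Omega^-\}$ determines a maximal interval $(\beta_1,\beta_2)$ modulo $\pi$. Shifting it by $\pi$ replaces $S$ by $-S$, and
$$T^\pm_{\alpha+\pi}(-s)=T_\alpha^\mp(s),\qquad x(t,-s)=x(t,s).$$
So the shift reflects the domain, and by uniqueness it reflects the solution.

Given two choices of $\beta_1,\beta_2,\eta,r,\Lambda,\rho$ within one maximal interval, make a third choice using the maximal interval and smaller $\eta,r,1/\Lambda,\rho$. By Lemma 2, the third solution agrees with each of the first two on their common strips. So the first two are analytic continuations of each other.

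### Step 4. Part (e)

Here the whole spectrum lies on one side of $e^{i\alpha}\mathbb R$, so one of $P_\pm$ vanishes. The reflection exchanges them, so assume $P_+=0$. Then $G_\alpha$ involves only the ray $t-\omega_\alpha\mathbb R_{\ge0}$.

For $\alpha\in I(s)$ we have $\Re(s\omega_\alpha)>0$. Hence such a ray starting in the half-plane
$$H(s)=\{\Re(st)<-\Lambda|s|\}$$
stays in it. Since $\Re(sp)=0$, this half-plane is invariant under translation by $p$, and its points have distance $>\Lambda$ from $p\mathbb Z$. So (U1)–(U3) hold for $U=\{(t,s):s\in S^*,\ t\in H(s)\}$, with $U_\alpha$ defined by $\alpha\in I(s)$.

Iterate the contraction of Step 1 on this domain, starting from $0$. By induction, the iterates are $p$-periodic and agree on each $H(s)\cap T_\alpha^+(s)$ with the iterates on the original domain. Their limit is thus a bounded holomorphic function of
$$e^{2st}=\frac{x+s}{x-s}$$
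on $0<|e^{2st}|<e^{-2\Lambda|s|}$, and it agrees with $y$ on all of $H(s)\cap T^+(s)$. By Riemann's removable singularity theorem, it is holomorphic on $D(s)$.

### Step 5. Part (c)

Let $s=0$, and let $Y^\pm$ be the solutions on $T^\pm(0)$. By (b) they are $O(t^{-2})$. Fix $\alpha\in I$. After rotating $x$, we may assume $\alpha=0$, so that $\omega_\alpha=i$. Since $I$ is open, $T^\pm(0)$ contains $\{\pm\Re t\ge0,\ |t|\ge R\}$ for some $R$. In particular, $w=Y^+-Y^-$ is defined on $J=\{t\in i\mathbb R:|t|\ge R\}$.

*The jump $w$ is exponentially small.* Take a smooth $\chi:i\mathbb R\to[0,1]$ equal to $0$ for $|z|\le R$ and to $1$ for $|z|\ge R+1$. By (4), the function $v=\chi w$ satisfies
$$|Lv(z)|\le\frac{|v(z)|}{2K}+c\,\mathbf 1_{\{|z|\le R+1\}}$$
for some $c$. Lemma 1, with $b=c\,e^{\kappa(R+1-|t|)}$, gives $w(t)=O(e^{-\kappa|t|})$ on $J$.

*The Borel transform.* Let $\gamma^\pm$ be the half-circle from $-iR$ to $iR$ through $\pm R$. Orient $J$ and $\Gamma^\pm=J\cup\gamma^\pm$ upwards. Define
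$$2\pi i\,\phi(\xi)=\int_{\gamma^+}Y^+(z)e^{z\xi}dz-\int_{\gamma^-}Y^-(z)e^{z\xi}dz+\int_Jw(z)e^{z\xi}dz.$$
By the bound on $w$, the function $\phi$ is holomorphic on $|\Im\xi|<\kappa$. On $\mathbb R$ it is $O(e^{R|\xi|})$. For $\pm\Re t>R$, Fubini's theorem and Cauchy's formula give

$$\int_0^{\pm\infty}\phi(\xi)e^{-t\xi}d\xi=\frac1{2\pi i}\int_{\Gamma^+}\frac{Y^+(z)}{t-z}\,dz-\frac1{2\pi i}\int_{\Gamma^-}\frac{Y^-(z)}{t-z}\,dz=Y^\pm(t). \tag{7}$$

Here we close $\Gamma^+$ to the right and $\Gamma^-$ to the left.

Watson's lemma, applied to $\phi$ and $\xi\phi$, says that $Y^+(t)\sim\sum_{k\ge0}\phi^{(k)}(0)t^{-k-1}$ as $t\to+\infty$, and that $\dot Y^+$ has the termwise differentiated expansion. So $\sum\phi^{(k)}(0)x^{k+1}$ is a formal solution of (1), and must be $\hat y_0$. Thus $\phi$ is the Borel transform of $\hat y_0$. By (7), $Y^+$ and $Y^-$ are its Borel sums in the directions $\alpha$ and $\alpha+\pi$, which lie in $\Omega^+$ and $\Omega^-$.

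*The other directions of $\Omega^\pm$.* It is classical that all directions in one component give the same sum. We include a proof for completeness.

Call $\theta$ *good* if the line $e^{i\theta}\mathbb R$ contains no eigenvalue. All but finitely many directions are good. We have just shown that the Borel sum $Y_\theta$ in a good direction exists and is an $O(t^{-2})$ solution on $\Pi_\theta=\{\Re(e^{i\theta}t)\ge R\}$ for large $R$.

Every direction of $\Omega^\pm$ is interior to a sector $\Sigma=\{\theta_1\le\arg\xi\le\theta_2\}$ that has good sides, has opening $<\pi$, and contains no eigenvalue. The edges of the wedge $V=\Pi_{\theta_1}\cap\Pi_{\theta_2}$ have directions $-ie^{-i\theta_1}$ and $ie^{-i\theta_2}$. The condition $\lambda\notin\Sigma$ says that $\Re(\omega\lambda)<0$ for at least one of these two directions $\omega$. Splitting the spectrum accordingly, we obtain (5) on $V$ with these two rays. The difference $v=Y_{\theta_1}-Y_{\theta_2}$ satisfies $|Lv|\le c|v|/R$ on $V$, with $c$ independent of $R$. So (5) forces $\sup_V|v|=0$ for large $R$.

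The two sums therefore form one function $Y$ on $\Pi_{\theta_1}\cup\Pi_{\theta_2}$. Let $\psi(\xi)=\frac1{2\pi i}\int Y(z)e^{z\xi}dz$, taken along the boundary of this union with the union on the right. Then $\psi$ is continuous and of exponential growth on $\Sigma$, and holomorphic inside. As in (7), its Laplace transform in every direction of $\Sigma$ is $Y$. By injectivity of the Laplace transform, $\psi=\phi$ on the ray $\arg\xi=\theta_1$, so $\psi$ continues $\phi$ to $\Sigma$. Hence the Borel sum exists in every direction of $\Omega^\pm$ and is locally independent of the direction. This proves (c) and completes the proof of the theorem. $\blacksquare$

## 5. Uniqueness without a prescribed bound

Fix any representative of $f$. Let $\tilde y$ be a family of solutions on $X$, holomorphic in the interior and on $X^\pm(0)$, that tends to $0$ as $(x,s)\to(0,0)$. Then $\tilde y=y$.

Indeed, the line $p/2+\omega_\alpha\mathbb R$, $\alpha\in I(s)$, has distance at least $\pi\sin\eta/(2|s|)$ from $p\mathbb Z$. By (6), $x=O(s)$ on it. So for small $s\ne0$ we have $|\tilde y|\le r$ on this line, and Lemma 2 gives $\tilde y=y$ there. The identity theorem extends the equality to the whole interior of $X$. For $s=0$, apply the same argument to a line in $T_\alpha^\pm(0)$ far from the origin.
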